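\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\title{Partitioning a random graph into induced matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many induced matchings are needed to partition the edges of the random graph $G_{n,p}$? There are two obvious lower bounds. One is the largest number $\Delta_1$ of edges that meet a single edge, and the other is the number of edges divided by the size of a largest induced matching. We show that the larger of the two is asymptotically the right answer for every $p=p(n)$ bounded away from $1$, and that $np=\sqrt{2\log n}$ is a sharp threshold for the answer to be exactly $\Delta_1$.

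This closes the gaps left by the work of Vu, of Czygrinow and Nagle, and of Frieze, Krivelevich and Sudakov on the strong chromatic index of random graphs. The same proof gives the asymptotic chromatic number of fixed powers of $G_{n,p}$ and of its line graph in a wide range of $p$.
\end{abstract}

\section{Introduction}

Let $G_{n,p}$ be the graph on $[n]=\{1,\dots,n\}$ in which the pairs are edges independently with probability $p=p(n)$. An event holds {\em asymptotically almost surely} (a.a.s.) if its probability is $1-o(1)$ as $n\to\infty$. We write $d=np$ and $b=1/(1-p)$, and $\log$ is the natural logarithm. By the theorems of Bollob\'as \cite{Bol2} and \L uczak \cite{L}, if $d\to\infty$ and $p$ is bounded away from $1$, then the chromatic number of $G_{n,p}$ is a.a.s.\ asymptotic to the number of vertices divided by the independence number. This paper deals with the corresponding question for the following parameter, best known through the conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il that it is at most $\frac54\Delta^2$ in graphs of maximum degree $\Delta$.

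\begin{definition}
A matching in a graph $G$ is {\em induced} if no edge of $G$ joins two of its edges. The {\em strong chromatic index} $\chi_s(G)$ is the least number of induced matchings that partition $E(G)$.
\end{definition}

The edges that meet a given edge must all lie in different induced matchings, so
$$\chi_s(G)\ge\Delta_1(G):=\max\{\deg(u)+\deg(v)-1: uv\in E(G)\},$$
where $\Delta_1=0$ if there are no edges. When $d\to\infty$, a first moment calculation shows that a.a.s.\ every induced matching of $G_{n,p}$ has at most $(1+o(1))\log_b d$ edges. This gives the second lower bound $(1-o(1))q$, where
$$q=\frac{n^2p}{2\log_b(np)}.$$
For $p=o(1)$ we have $q\sim d^2/(2\log d)$.

The study of $\chi_s(G_{n,p})$ was started by Palka \cite{P}, who found its order of magnitude for constant $d$. Vu \cite{V} proved that it is $O(q)$ when $\log^{1+\epsilon}n\le d\le n^{1-\epsilon}$, and Czygrinow and Nagle \cite{CN} obtained the bound $(2+o(1))q$ for dense random graphs. Frieze, Krivelevich and Sudakov \cite{FKS} lowered this to $(3/2+o(1))q$ for constant $p$, leaving the asymptotic value open. They also proved that a.a.s.\ $\chi_s=\Delta_1$ if $d<\frac1{100}\sqrt{\log n/\log\log n}$. Recently Bi, Bradshaw, Dhawan and Xu \cite{BBDX} showed that for fixed $t$, every $K_{t,t}$-free graph satisfies $\chi_s\le(1+o(1))\Delta^2/\log\Delta$. For random graphs this gives $(2+o(1))q$ when $\log n\ll d\le n^{1-\epsilon}$. To our knowledge, the asymptotic value was not known for any $p$ that is bounded away from $1$ and has $np\ge\sqrt{\log n}$. Our main result determines it throughout.

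\begin{theorem}\label{main1}
Fix $c,\epsilon>0$, and suppose that $p\le1-c$ and $np\to\infty$. Then a.a.s.\ $G=G_{n,p}$ satisfies
$$\max\{\Delta_1(G),(1-\epsilon)q\}\le\chi_s(G)\le\max\{\Delta_1(G),(1+\epsilon)q\}.$$
\end{theorem}

The term $\Delta_1$ carries no error, so the theorem also locates the point where the exact formula of \cite{FKS} stops being valid.

\begin{corollary}\label{cor}
Fix $c,\epsilon>0$ and let $p\le 1-c$. The following hold a.a.s.\ for $G_{n,p}$.
\begin{itemize}
\item[(i)] If $np\le(1-\epsilon)\sqrt{2\log n}$, then $\chi_s=\Delta_1$.
\item[(ii)] If $np\ge\sqrt{2\log n}$, then $\chi_s=(1+o(1))q$.
\item[(iii)] If $np\ge(1+\epsilon)\sqrt{2\log n}$, then $\chi_s>\Delta_1$.
\end{itemize}
\end{corollary}

The power $G^r$ joins two vertices when their distance in $G$ is at most $r$. Thus $\chi_s(G)=\chi(L(G)^2)$, where $L(G)$ is the line graph. Independent sets in powers of $G_{n,p}$ and of its line graph were studied by Atkinson and Frieze \cite{AF} and by Kang and Manggala \cite{KM}. Frieze, Kang, Raut, Sweering and Verbeek \cite{FKRSV} showed that $\chi(G_{n,p}^r)$ has order $d^r/\log d$ when $\log n\ll d\le n^{1/r-\epsilon}$. Our method gives the leading constants.

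\begin{theorem}\label{main2}
Fix $r\ge2$ and suppose that $10\log n\le d=O(n^{1/r})$. Then a.a.s.\ $G=G_{n,p}$ satisfies
$$\chi(G^r)=(1+o(1))\frac{d^r}{2r\log d}\qquad\mbox{and}\qquad\chi\big(L(G)^{r+1}\big)=(1+o(1))\frac{d^{r+1}}{(r+1)\log d}.$$
\end{theorem}

The proofs start from an idea of Alon and Sudakov \cite{AS}. In their work on the resilience of the chromatic number they showed that, for $n^{-1/3+\epsilon}\le p\le1/2$, the random graph has a large collection of nearly maximum independent sets that covers no pair of vertices much more often than the average. If some edges are then added, averaging gives a member of the collection that receives few of them, and most of this member survives. We use such an evenly spread collection of induced matchings, but with the logic reversed. In \cite{AS} the collection is found by a concentration inequality. Here it is planted, and its ability to survive added edges is what yields a strong tail bound. That bound permits a union bound over sets of {\em edges}, and shows that every set containing a $1/\log^5d$ fraction of the edges contains a nearly maximum induced matching.

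Several other ingredients have earlier sources. Amplifying a weak second moment bound goes back to Frieze \cite{F}, and doing so for many color classes at once to \L uczak \cite{L}. Planting is used as in Achlioptas and Coja-Oghlan \cite{AC}. We amplify with the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen \cite{MOS}, which Liu, van Handel and Verd\'u \cite{LHV} used in place of concentration in information theory. For ordinary independent sets in sparse random graphs, a sharp uniform estimate was recently obtained by Wang and Zeng \cite{WZ}.

Section 2 contains the tail bound and its consequence for large sets of edges or vertices. The results above are deduced in Section 3, and Section 4 lists some questions. We always take $n$, and hence $d$, to be large. Implicit constants may depend on the fixed parameters.

\section{The distribution of separated families in random graphs}

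We treat all the coloring problems together. Fix $a\in\{1,2\}$ and an integer $r\ge1$. The {\em elements} of a graph are its vertices if $a=1$ and its edges if $a=2$, viewed as sets of $a$ vertices. Two elements {\em conflict} if a vertex of one is at distance at most $r$ from a vertex of the other. A family with no conflicts is {\em separated}. For $a=2$ and $r=1$ the separated families are the induced matchings.

If $r=1$ we assume that $d\to\infty$ and $p\le1-c$, and put $\beta=\log b$. If $r\ge2$ we assume that $10\log n\le d=O(n^{1/r})$, and put $\beta=d^r/n$. In both cases $\beta=\Theta(d^r/n)$ and $\beta=O(1)$. Let
$$\ell=\log d,\qquad\Lambda=d^{r+a-1},\qquad k_0=\frac{2\log\Lambda}{a^2\beta}.$$
Then $k_0=\Theta(\ell n/d^r)$ tends to infinity, and for induced matchings $k_0=\log_bd$.

Fix $0<\eta<1/10$ and set
$$h=\lfloor nd^{a-1-\eta}\rfloor,\qquad k=\lfloor(1-6\eta)k_0\rfloor,\qquad
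K=\begin{cases}n/h&\mbox{if }a=1,\\ d^{\eta/20}&\mbox{if }a=2.\end{cases}$$
A family $H$ of $h$ subsets of $[n]$ of size $a$ is {\em balanced} if every vertex lies in at most $Kh/n$ of them. For $a=1$ this is automatic. Let $H^*$ be the graph with edge set $H$ if $a=2$, and the empty graph if $a=1$. A graph $R$ on $[n]$ is {\em bad for $H$} if no subfamily of $H$ of size at least $(1-\eta)k$ is separated in $R\cup H^*$, and in addition, when $r\ge2$, the maximum degree of $R\cup H^*$ is at most $2d$.

\begin{lemma}\label{tail}
For every balanced $H$,
$$\Pr[G_{n,p}\mbox{ is bad for }H]\le\exp(-hd^{\eta/3}).$$
\end{lemma}

The proof needs two general facts. The first is the two-function form of reverse hypercontractivity \cite{MOS}. Note that its exponents do not depend on $p$.

\begin{prop}\label{rh}
Let $0<\delta<1$ and $R=G_{n,p}$. Obtain $R'$ from $R$ by selecting each pair independently with probability $\delta$ and sampling the selected pairs afresh. Then for all nonnegative functions $f$ and $g$,
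$$\E[f(R)g(R')]\ge\Big(\E\big[f(R)^{\delta/2}\big]\,\E\big[g(R)^{\delta/2}\big]\Big)^{2/\delta}.$$
\end{prop}

Indeed, it is shown in \cite{MOS} that the resampling operator $\mathcal T$ satisfies $\|\mathcal Tg\|_v\ge\|g\|_u$ for positive $g$ whenever $v<u<1$ and $1-\delta\le(1-u)/(1-v)$. Take $u=\delta/2$ and $v=u/(u-1)$, apply the reverse H\"older inequality, and pass to nonnegative functions by continuity.

For a graph $U$ on $[n]$, let $\cE(U)$ be the event that no edge of $U$ has its ends joined by a path of length exactly $r$ in $G_{n,p}$. This event is decreasing.

\begin{lemma}\label{paths}
$\log\Pr[\cE(U)]=-\beta e(U)\big(1+O(\Delta(U)d^{r-1}/n)\big)$.
\end{lemma}

\begin{proof}
For $r=1$ this holds with no error term. Let $r\ge2$ and $e(U)>0$. The expected number of forbidden paths is $\mu=\beta e(U)(1+O(1/n))$. Since $p^r=O(1/n)$, Harris's inequality gives $\Pr[\cE(U)]\ge e^{-\mu(1+O(1/n))}$.

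Fix a forbidden path $\pi$ and $1\le j\le r-1$. A forbidden path with exactly $j$ edges outside $\pi$ has at most $j$ vertices outside $\pi$. If it has exactly $j$, then it meets $\pi$ in a single subpath, so one of its ends lies outside $\pi$. That end can be chosen last, in at most $\Delta(U)$ ways. Hence there are $O(\Delta(U)n^{j-1})$ such paths in all. The expected number of pairs of distinct forbidden paths that share an edge is therefore $O(\mu\Delta(U)d^{r-1}/n)$, and Janson's inequality (see \cite{JLR}) gives the upper bound.
\end{proof}

Fix a balanced $H$. We now build the evenly spread collection. Let $M=\lfloor hd^{\eta/2}/k\rfloor$ and $T=Mk$. Since $h/k=\Theta(\Lambda d^{-\eta}/\ell)$, the definitions give
\begin{equation}\label{par}
T\sim hd^{\eta/2},\qquad M\le d^{r+1},\qquad K\le2d^\eta,\qquad TK^2\le nd^{1-\eta/3}.
\end{equation}
Let $\sigma$ be an array with $M$ rows and $k$ columns whose entries are independent uniform members of $H$. We read it row by row. The probability $\nu(v)$ that a given entry contains the vertex $v$ satisfies $\nu(v)\le K/n$ and $\sum_v\nu(v)=a$.

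An entry {\em clashes} if it intersects an earlier entry of its row, or is joined to one by an edge of $H^*$. It is {\em overloaded} if one of its vertices lies in at least $d^{1-\eta/4}$ earlier entries of the array. All other entries are {\em kept}. Whatever the earlier entries are, the next one clashes with probability at most $k/h$ if $a=1$, and at most $2k(Kh/n)(K/n)$ if $a=2$. It is overloaded with probability at most $2Td^{\eta/4-1}K/n$. By (\ref{par}) all these bounds are $o(1)$, so
\begin{equation}\label{kept}
\Pr[\mbox{at least $\eta T/2$ entries are not kept}]\le2^T\,(o(1))^{\eta T/2}\le e^{-2T}.
\end{equation}

Let $U_\sigma$ be the graph that joins two vertices if they lie in two different kept entries of the same row. Then
\begin{equation}\label{U}
\beta e(U_\sigma)\le2\beta Mk^2=O(T\ell),\qquad\Delta(U_\sigma)=O(kd^{1-\eta/4}).
\end{equation}
In the {\em planted model} we choose $\sigma$, and then choose $R$ from $G_{n,p}$ conditioned on $\cE(U_\sigma)$. We write $\Pr_*$ and $\E_*$ for this model. The density of the planted graph with respect to $G_{n,p}$ is
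$$Z(R)=\E_\sigma\left[\frac{{\bf 1}[R\in\cE(U_\sigma)]}{\Pr[\cE(U_\sigma)]}\right].$$
We will show that the two models are close in relative entropy. This rests on the following estimate for a single row.

\begin{lemma}\label{overlap}
There is $\kappa\ge 0$ with $M\kappa=O(k\ell^2d^{-\eta/3})$ such that the following holds. Let $S$ be a set of at most $2k$ vertices that contains at most $k$ members of $H$. Let $e_1,\dots,e_k$ be independent uniform members of $H$, and put $X_i=|e_i\cap S|$ and $Y=\sum_{i<j}X_iX_j$. Then $\E e^{\beta Y}\le e^\kappa$.
\end{lemma}

\begin{proof}
Let $x=\Pr[X_i\ge1]$ and $y=\Pr[X_i=2]$. Then $x\le2kK/n=O(\ell d^{\eta-r})$. Also $y=0$ if $a=1$, and $y\le k/h$ if $a=2$. Put $X=\sum X_i$ and $j_0=C/\beta$, where the constant $C\ge1$ is so large that $j_0\ge(r+2)/\eta$.

First consider the event $X>j_0$. Let $g=\Lambda^{1/a}$, so that $d\le g\le d^r$. As $X\le ak$, we have $\beta Y\le\beta akX/2\le(1-6\eta)X\log g$. With $w=g^{1-3\eta}$ we have $xw+yw^2=O(\ell d^{-2\eta})$, and hence $\E w^X\le e^{k(xw+yw^2)}\le e^{j_0}$. It follows that
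$$\E\big[e^{\beta Y};X>j_0\big]\le g^{-3\eta j_0}\,\E w^X\le(ed^{-3\eta})^{j_0}\le d^{-r-2}.$$

Next let $N$ be the number of $i$ with $X_i\ge1$. It is binomial with parameters $k$ and $x$, and we have $N\le X$ and $Y\le2N(N-1)$. So $\E[e^{\beta Y};X\le j_0]\le F(2\beta)$, where
$$F(u)=\sum_{0\le j\le j_0}\Pr[N=j]\,e^{uj(j-1)}.$$
For $2\le j\le j_0$ we have $j(j-1)\Pr[N=j]\le4k^2x^2\Pr[N=j-2]$ and $j(j-1)\le(j-2)(j-3)+4j_0$. Therefore $F'(u)\le4e^{8C}k^2x^2F(u)$ for $0\le u\le2\beta$. Since $F(0)\le1$, this gives $F(2\beta)\le\exp(O(\beta k^2x^2))$.

We may thus take $\kappa=O(\beta k^4K^2/n^2)+d^{-r-2}$. By (\ref{par}) and $\beta k^2=O(\ell^2n/d)$,
$$M\kappa\le O\big(k\cdot\beta k^2\cdot TK^2/n^2\big)+1/d=O(k\ell^2d^{-\eta/3}).\qedhere$$
\end{proof}

\begin{corollary}\label{entropy}
The relative entropy $I=\E_*\log Z(R)$ satisfies $0\le I=O(T\ell^2d^{-\eta/4})$.
\end{corollary}

\begin{proof}
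Relative entropy is nonnegative. Let $\sigma'$ be an independent copy of $\sigma$, and write $U=U_\sigma$ and $U'=U_{\sigma'}$. By Jensen's inequality, followed by Lemma \ref{paths} and (\ref{U}),
$$I\le\E_\sigma\log\E_{\sigma'}\frac{\Pr[\cE(U\cup U')]}{\Pr[\cE(U)]\Pr[\cE(U')]}
\le\E_\sigma\log\E_{\sigma'}e^{\beta e(U\cap U')}+O(T\ell^2d^{-\eta/4}).$$
Let $S_j$ be the union of the entries in row $j$ of $\sigma'$ that do not clash. The sets $S_j$ are independent and identically distributed. The only members of $H$ inside $S_j$ are these entries, so Lemma \ref{overlap} applies to $S_j$. Let $Y_{ij}$ be the variable $Y$ of that lemma for row $i$ of $\sigma$ and the set $S_j$. Then $e(U\cap U')\le\sum_{i,j}Y_{ij}$. Using the independence of the $S_j$, Jensen's inequality, and the independence of the rows of $\sigma$, we get
$$\E_\sigma\log\E_{\sigma'}e^{\beta\sum_{i,j}Y_{ij}}=M\,\E_\sigma\log\E_{S_1}e^{\beta\sum_iY_{i1}}
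\le M\log\E_{S_1}\big(\E_\sigma e^{\beta Y_{11}}\big)^M\le M^2\kappa.$$
Finally, $M^2\kappa=O(T\ell^2d^{-\eta/3})$.
\end{proof}

The next lemma is the averaging step. Its point is that added edges are very unlikely to damage all the rows at once.

\begin{lemma}\label{stable}
Let $R$ be the planted graph, and obtain $R'$ from it by resampling as in Proposition \ref{rh}, with $\delta=\ell^{-2}$. Then $\Pr_*[R'\mbox{ is bad for }H]\le e^{-T}$.
\end{lemma}

\begin{proof}
Let $R_1$ consist of the resampled pairs that come up as edges. Then $R'\subseteq R\cup R_1$, and $R_1$ is a copy of $G_{n,\delta p}$ independent of $(\sigma,R)$.

Suppose that $R'$ is bad and that fewer than $\eta T/2$ entries are not kept. In each row take a maximal collection of disjoint pairs of kept entries that conflict in $R'\cup H^*$. The other kept entries of the row are separated, so there are fewer than $(1-\eta)k$ of them. Summing over the rows, we find at least $m=\lceil\eta T/4\rceil$ disjoint conflicting pairs.

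There are at most $(Mk^2)^m/m!$ ways to choose the positions of $m$ such pairs. Fix one choice and an order of its pairs. The entries of the $i$th pair are joined by a path $\pi_i$ in $R'\cup H^*$ of length between $1$ and $r$, with ends $u_i$ and $v_i$. Put $W_i=H^*\cup\pi_1\cup\dots\cup\pi_{i-1}$. This graph has at most $h+rm=O(T)$ edges, and if $r\ge2$ its maximum degree is at most $2d$. Call an edge of $\pi_i$ {\em new} if it is not in $W_i$. All new edges lie in $R\cup R_1$. Since $u_iv_i\in U_\sigma$, the path $\pi_i$ is not a path of length $r$ in $R$. So if $\pi_i$ consists of $r$ new edges, at least one of them lies in $R_1$, and we {\em mark} one such edge.

Now fix the paths and the marks. The probability that the $2m$ entries contain the prescribed ends is $\prod_i\nu(u_i)\nu(v_i)$. Given $\sigma$, the graph $R$ is conditioned on a decreasing event. By Harris's inequality, the probability that all new edges lie in $R\cup R_1$ and all marked edges lie in $R_1$ is therefore at most a product, with a factor $\delta p$ for each marked edge and $2p$ for each other new edge. Define the weight of $\pi_i$ to be $\nu(u_i)\nu(v_i)$ times the factors of its new edges. Given $\pi_1,\dots,\pi_{i-1}$, we bound the total weight of the choices for $\pi_i$ and its mark.
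\begin{itemize}
\item Paths that use an edge of $W_i$ have total weight
$$O\big((K/n)^2\,T\,(4d)^{r-1}\big)=O(d^{r-\eta/3}/n).$$
To see this, choose that edge and its place on the path. If $r\ge2$, each step extending the path then has total weight at most $2d+2pn=4d$.
\item Paths of length $j<r$ with only new edges have total weight at most $a^2n^{j-1}(2p)^j=O(d^{r-1}/n)$.
\item Paths with $r$ new edges, one of them marked, have total weight at most $a^2n^{r-1}r\delta p(2p)^{r-1}=O(\delta d^r/n)$.
\end{itemize}
The sum is $O(\delta\beta)$. As $\beta k=O(\ell)$, the probability that $m$ pairs as above exist is at most
$$\frac{\big(O(Mk^2\delta\beta)\big)^m}{m!}\le\big(O(1/\ell)\big)^m\le e^{-2T}.$$
Together with (\ref{kept}) this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
Apply Proposition \ref{rh} with $\delta=\ell^{-2}$, $f=Z$, and $g$ the indicator of the bad graphs. The left side is $\Pr_*[R'\mbox{ is bad}]\le e^{-T}$. By Jensen's inequality, $\E Z^{\delta/2}=\E_*Z^{\delta/2-1}\ge e^{-I}$. Hence, by Corollary \ref{entropy} and (\ref{par}),
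$$\Pr[G_{n,p}\mbox{ is bad}]\le e^{I-T/(2\ell^2)}\le e^{-T/(3\ell^2)}\le\exp(-hd^{\eta/3}).\qedhere$$
\end{proof}

Call a vertex {\em heavy} if its degree exceeds $2d$. By Chernoff's bound, the expected number of edges with a heavy end is at most $nde^{-d/4}$. So a.a.s.
\begin{equation}\label{heavy}
\mbox{at most $n/d^{10}$ edges have a heavy end,}
\end{equation}
and if $d\ge10\log n$ then a.a.s.\ no vertex is heavy. We can now prove the statement that will be used for coloring.

\begin{lemma}\label{tool}
For every fixed $0<\epsilon<1/2$, a.a.s.\ $G=G_{n,p}$ has the following properties.
\begin{itemize}
\item[(i)] Every separated family has at most $(1+\epsilon)k_0$ members.
\item[(ii)] Every family of at least $nd^{a-1}/\ell^5$ elements contains a subfamily of size at least $(1-\epsilon)k_0$ that is separated in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $j=\lceil(1+\epsilon)k_0\rceil$. Given $j$ disjoint $a$-sets, let $U$ consist of the $a^2\binom j2$ pairs of vertices that lie in two different sets. By Harris's inequality, the sets form a separated family of elements with probability at most $p^{(a-1)j}\Pr[\cE(U)]$. By Lemma \ref{paths}, the expected number of separated families of size $j$ is at most
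$$\frac{(nd^{a-1})^j}{j!}\,e^{-(1-o(1))\beta a^2j^2/2}\le\big(O(\Lambda)\,\Lambda^{-1-\epsilon+o(1)}\big)^j=o(1).$$

(ii) Take $\eta=\epsilon/8$, so that $(1-\eta)k\ge(1-\epsilon)k_0$. Conditioned on $H^*\subseteq G$, the graph $G$ is distributed as $G_{n,p}\cup H^*$. The expected number of families of $h$ elements of $G$ is at most $(end^{a-1}/h)^h\le d^h$, and $d^h\exp(-hd^{\eta/3})=o(1)$. If $r\ge2$, a.a.s.\ there are no heavy vertices. So by Lemma \ref{tail}, a.a.s.\ every balanced family of elements of $G$ contains a separated subfamily of size at least $(1-\eta)k$.

It remains to find a balanced subfamily in each family of at least $nd^{a-1}/\ell^5$ elements. For $a=1$ take any $h$ of them. For $a=2$ discard the edges with a heavy end. By (\ref{heavy}) at least $nd/(2\ell^5)$ edges remain, and they can be split greedily into at most $4d$ matchings. The $\lceil8\ell^5h/n\rceil$ largest of these contain at least $h$ edges. Since $\lceil8\ell^5h/n\rceil\le Kh/n$, any $h$ of those edges form a balanced family.
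\end{proof}

\section{The strong chromatic index and the powers of a random graph}

Lemma \ref{tool} lets us color all but a small fraction of the elements with nearly optimal color classes. To prove Theorem \ref{main1} we must also handle the remaining edges and the vertices of very large degree. This is done in the next three lemmas, in which $a=2$, $r=1$ and $\theta=\ell^{-2}$.

We use two standard facts. A binomial variable with mean $\mu$ is at least $u$ with probability at most $(e\mu/u)^u$. If every subgraph of a graph has average degree at most $t$, then the graph has an orientation with outdegrees at most $t$, and a proper coloring with at most $t+1$ colors.

\begin{lemma}\label{density}
A.a.s.\ every set of $s\le2n/d^{10}$ vertices of $G_{n,p}$ spans at most $2s$ edges, and every set of $s\le\theta n$ vertices spans at most $3\theta ds$ edges.
\end{lemma}

\begin{proof}
The two failure probabilities are at most
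$$\sum_{1\le s\le2n/d^{10}}\left[\frac{en}s\Big(\frac{esp}4\Big)^2\right]^s\le\sum_{s\ge1}(3d^{-8})^s$$
and
$$\sum_{1\le s\le\theta n}\left[\frac{en}s\Big(\frac s{2\theta n}\Big)^{3\theta d}\right]^s\le\sum_{s\ge1}\Big(\frac e\theta\,2^{-3\theta d}\Big)^s.$$
Both sums are $o(1)$.
\end{proof}

\begin{lemma}\label{leftover}
A.a.s.\ the following holds in $G=G_{n,p}$ for every $D\ge1$. Every set of at most $nd/\ell^5$ edges that forms a graph of maximum degree at most $D$ can be partitioned into at most $20D+60\theta d^2$ induced matchings of $G$.
\end{lemma}

\begin{proof}
Assume (\ref{heavy}) and the conclusion of Lemma \ref{density}. Let $F$ be any subset of the given set, and let $f(v)$ be the degree of $v$ in $F$. At most $D|F|$ pairs of edges of $F$ share a vertex. The number of other conflicting pairs is at most $\sum_{uv\in E(G)}f(u)f(v)$. We split this sum into three parts.

The edges with a heavy end cover at most $2n/d^{10}$ vertices, so they can be oriented with outdegrees at most $4$. They contribute at most $4D\sum_vf(v)=8D|F|$.

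Let $X=\{v:f(v)>\theta d\}$, so that $|X|\le2|F|/(\theta d)\le\theta n$. The edges with no heavy end and with an end outside $X$ contribute at most $\theta d\cdot2d\sum_vf(v)=4\theta d^2|F|$.

The remaining edges lie inside $X$ and have no heavy end. They can be oriented with outdegrees at most $6\theta d$, and contribute at most $6\theta d\cdot2d\sum_vf(v)=24\theta d^2|F|$.

Thus every subgraph of the conflict graph has average degree at most $18D+56\theta d^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{forest}
Fix $0<\gamma<1$ and suppose that $d\le(\log n)^{2/3}$. Let $B$ be the set of vertices of degree greater than $D=\lfloor\gamma\log n/\log\log n\rfloor$. Then a.a.s.\ the vertices at distance at most $4$ from $B$ induce a forest.
\end{lemma}

\begin{proof}
Let $j=\lceil5/\gamma\rceil$ and $C=18j+5$. Fix a set of at most $C$ vertices. Each of them has at least $D-C$ neighbors outside the set with probability at most $(ed/(D-C))^{D-C}\le n^{-\gamma/4}$. These events are independent of each other and of the edges inside the set. The expected numbers of trees and of connected unicyclic subgraphs on at most $C$ vertices are at most $n^{1+o(1)}$ and $n^{o(1)}$, respectively. So a.a.s.\ no connected subgraph on at most $C$ vertices contains $j$ vertices of $B$, or contains both a cycle and a vertex of $B$.

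Let $\Gamma$ be a component of the induced subgraph in question. Each of its vertices is at distance at most $4$ from $B$ within $\Gamma$. Joining two vertices of $B\cap\Gamma$ whenever their distance in $\Gamma$ is at most $9$ therefore gives a connected graph. If $|B\cap\Gamma|\ge j$, we get a connected subgraph on at most $9j$ vertices with $j$ vertices of $B$, which is excluded. So $|B\cap\Gamma|<j$, and $\Gamma$ has diameter at most $9j$. A shortest cycle in $\Gamma$ would have length at most $18j+1$. Together with a shortest path to $B$ it would form an excluded subgraph.
\end{proof}

We also use two known estimates for the maximum degree (see \cite{Bol1}, Chapter 3). A.a.s.\ $\Delta(G_{n,p})\ge\log n/(2\log\log n)$ if $d\ge1$, and $\Delta(G_{n,p})\sim2\log n/\log\log n$ if $d=\Theta(\sqrt{\log n})$. Note that $\Delta_1\ge\Delta$ and $q\ge d^2/(2\ell)$.

\begin{proof}[Proof of Theorem \ref{main1}]
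We may assume that $\epsilon<1/2$. A.a.s.\ $e(G)\sim n^2p/2=qk_0$, so the lower bound follows from Lemma \ref{tool}(i). For the upper bound put $Q=\max\{\Delta_1,\lfloor(1+\epsilon)q\rfloor\}$. Then $(1+\epsilon/2)q\le(1-\epsilon/5)Q$.

If $d\le(\log n)^{2/3}$, let $D$ and $B$ be as in Lemma \ref{forest}, with $\gamma=\epsilon/220$. Otherwise let $D=\lceil2d+10\log n\rceil$. In this case $D=o(q)$, and a.a.s.\ the set $B$ of vertices of degree greater than $D$ is empty. In both cases, a.a.s.\ $22D\le\epsilon Q/5$ and the vertices at distance at most $4$ from $B$ induce a forest $\Gamma$. Define the {\em level} of an edge to be the distance from $B$ to its nearer end, which may be infinite. The levels of two conflicting edges differ by at most $2$, or are both infinite.

First we color the edges of level at least $4$. As long as at least $nd/\ell^5$ of them are uncolored, Lemma \ref{tool}(ii) gives an induced matching of at least $(1-\epsilon/4)k_0$ uncolored ones, and we give it a new color. These edges avoid $B$, so Lemma \ref{leftover} applies to those left at the end. Since $\theta d^2=o(q)$, the number of colors used is at most
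$$\frac{e(G)}{(1-\epsilon/4)k_0}+20D+60\theta d^2\le(1+\epsilon/2)q+20D\le Q-2D.$$
Thus in a palette of $Q$ colors there are $2D$ {\em spare} colors that have not been used.

The edges of level at most $3$ lie in $\Gamma$. As $\Gamma$ is an induced subgraph, two of them conflict in $G$ only if they conflict in $\Gamma$. Root each tree of $\Gamma$, and color these edges in order of increasing depth. Consider an edge $uv$, where $v$ is a child of $u$, and let $w$ be the parent of $u$. Every earlier edge in this order that conflicts with $uv$ contains $u$ or $w$. There are at most $\deg(u)+\deg(w)-2$ such edges, or at most $\deg(u)-1$ if $u$ is a root.

If $uv$ has level $2$ or $3$, then $u,w\notin B$. So there are fewer than $2D$ such edges, and some spare color is available for $uv$. If $uv$ has level $0$ or $1$, then it conflicts with no edge of level at least $4$. Hence at most $\Delta_1-1<Q$ colors are forbidden, and $uv$ can be colored as well.
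\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), by the result of \cite{FKS} quoted in the introduction we may assume that $d\to\infty$. If $d\le\frac12\sqrt{\log n}$, then $q\le(\frac14+o(1))\log n/\log\log n$. If $\frac12\sqrt{\log n}\le d\le(1-\epsilon)\sqrt{2\log n}$, then $q\le(2(1-\epsilon)^2+o(1))\log n/\log\log n$. In both cases $\Delta$ a.a.s.\ exceeds $q$ by a constant factor greater than $1$, and Theorem \ref{main1} gives $\chi_s=\Delta_1$.

Now fix $\lambda>0$, suppose that $\lambda d^2\ge2(1+\epsilon)\log n$, and let $u=\lambda d^2/(2\ell)\le\lambda q$. The expected number of edges that meet at least $u$ other edges is at most
$$nd\,(2ed/u)^u=n\exp\big(-(1-o(1))\lambda d^2/2\big)=o(1).$$
So a.a.s.\ $\Delta_1\le\lambda q+1$. In view of Theorem \ref{main1}, taking $\lambda=1+\epsilon$ with $\epsilon$ arbitrarily small gives (ii), and taking $\lambda=1/(1+\epsilon)$ gives (iii).
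\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The separated families are the independent sets of $G^r$ when $a=1$, and of $L(G)^{r+1}$ when $a=2$. Let $N_0$ be the number of elements. It equals $n$ in the first case and is a.a.s.\ asymptotic to $nd/2$ in the second. In both cases the claimed value is asymptotic to $N_0/k_0=\Theta(\Lambda/\ell)$. The lower bounds follow from Lemma \ref{tool}(i). By repeated use of Lemma \ref{tool}(ii), we can color all but at most $nd^{a-1}/\ell^5$ elements with $(1+o(1))N_0/k_0$ colors.

Let $A$ be the adjacency matrix of $G$ and $J$ the all-ones matrix. Since $d\ge10\log n$, a.a.s.\ $\|A-pJ\|=O(\sqrt d)$ in operator norm (\cite{LR}, Theorem 5.2). As $\|pJ\|=d$ and $(pJ)^r=(d^r/n)J$, it follows that
$$\Big\|\sum_{j=0}^rA^j-\frac{d^r}nJ\Big\|=O(d^{r-1/2}).$$
Let $F$ be any set of uncolored elements, and let $f(v)$ be the number of them that contain $v$. Then $\|f\|_1=a|F|$, and $\|f\|_\infty\le(2d)^{a-1}$ because no vertex is heavy. The number of conflicting pairs in $F$ is at most
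$$\sum_{j=0}^rf^{\top}A^jf\le\frac{d^r}n\|f\|_1^2+O(d^{r-1/2})\|f\|_\infty\|f\|_1=O(\Lambda/\ell^5)\,|F|.$$
So $O(\Lambda/\ell^5)=o(N_0/k_0)$ further colors suffice.
\end{proof}

\section{Concluding remarks and open problems}

Corollary \ref{cor} and Theorem \ref{main1} give the asymptotic value of $\chi_s(G_{n,p})$ for all $p$ bounded away from $1$. For higher powers we assumed that $d\ge10\log n$, which keeps all degrees below $2d$. It is natural to guess that for smaller $d\to\infty$ the chromatic number of $G_{n,p}^r$ is asymptotic to the larger of its clique number and $d^r/(2r\log d)$, and that the same holds for powers of the line graph with the corresponding value from Theorem \ref{main2}.

One can also ask for the list version of Theorem \ref{main1}. Lemma \ref{tool}(ii) applies to the set of edges whose lists contain a given color, as long as this set is large. What is missing is a way to finish the coloring once every color appears in only a few lists.

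Finally, our argument loses a factor $1+O(\eta)$ when a set of edges is thinned to a balanced family. It would be interesting to find the second order term of $\chi_s(G_{n,p})$, even for $p=1/2$.

\end{document}
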